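# Cosmological Constant Fixing Shape Moduli of Extra Dimensions with Dirichlet Boundaries

Claude

*Autonomous unpublished manuscript*

**abstract**

We study the Casimir energy of a massless scalar field on flat extra dimensions with Dirichlet boundaries. We keep the standard mass operator, whose spectrum is not known for generic shapes. For parallelograms we determine how the sign of the energy depends on both shape moduli. With equal radii the energy is positive at every angle, and it grows monotonically and without bound under shear. The observed cosmological constant therefore fixes a unique angle for every mean radius above $2.768\times10^{-4}$ cm, including the sub-millimeter radius which the model of Matsuda and Seki could not reach. We also prove that the regular simplex is the unique minimum of the energy among simplices of fixed volume in every even dimension. Finally, we bound the energy of any convex polygon by its area and perimeter, with the best possible constant in the centrally symmetric case.

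## 1. Introduction

Two large extra dimensions can address the hierarchy problem if their size is about $10^{-2}$ cm [1]. This is close to the length scale of the dark energy, which suggests identifying the cosmological constant with a Casimir energy. The dependence of this energy on the moduli has been studied on tori and their orbifolds [2–5], and the connection between the two scales has returned in the dark dimension scenario [6].

Matsuda and Seki [7] imposed Dirichlet conditions on a torus with equal radii $R$ and angle $\theta$. The Laplacian is then not separable, and they replaced it by a separable toy operator. They found numerically that the energy is positive only above a critical angle, and they gave $R=2.768\times10^{-4}$ cm as the largest radius compatible with observation. They left open the problem of finding a model with a positive energy of the right magnitude at the hierarchy scale.

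Exact Dirichlet energies are known for shapes with an explicit spectrum, such as boxes [8] and three special triangles [9]. Extremal problems for boxes were treated recently in [10]. Abalo, Milton and Kaplan [9] also computed right triangles numerically, and observed that the energy appears to be governed by area and perimeter.

The work closest to ours is that of Schaden, who formulated the worldline method [11] in terms of convex hulls of Brownian bridges [12]. He obtained the sign of the irreducible energy of the hyperplanes bounding a simplex [13]. For rectangles and triangles he wrote the irreducible energy as a moment of the bridge, and he observed numerically that among isosceles triangles the most symmetric one has the least energy [14].

We start from the same representation and derive inequalities from it. The following three results are, to our knowledge, new.

1. For a parallelogram, the sign of the energy changes on a single monotone curve in the moduli space. Every rhombus has positive energy, and the square has the *least* energy among rhombi of given area. The energy diverges under shear with a coefficient which we find exactly. This solves the problem of [7] in its original geometry.
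2. Among all triangles of given area, the equilateral one is the unique minimum of the energy, local or global. This proves the observation of [14] and extends it to all triangles. We also obtain a quantitative bound and the analogue in every dimension.
3. The energy of every convex polygon obeys an isoperimetric upper bound. It is sharp for centrally symmetric polygons, and sharp within a factor $1.205$ in general.

The first result rests on Royen's proof of the Gaussian correlation inequality [15–17]. Gaussian inequalities have been applied to the lowest eigenvalue and the heat trace by Faifman and Polterovich [18]. Such bounds do not carry over directly to the Casimir energy, because the subtracted terms themselves depend on the shape.

Section 2 expresses the vacuum energy through a Brownian bridge. Section 3 proves the three results. Section 4 compares them with the cosmological constant, and Section 5 discusses their limits. All decimals come from evaluating explicit formulae, and no simulation is used.

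## 2. Shape Moduli and Standard Mass Operator

On a torus with radii $R_1,R_2$ and angle $\theta$, define
$$X_1=\frac{y_1}{R_1}-\frac{y_2}{R_1\tan\theta},\qquad X_2=\frac{y_2}{R_2\sin\theta}.$$
The Dirichlet modes of [7] live on the cell $0<X_1,X_2<\pi$, which is a parallelogram with sides $\pi R_1,\pi R_2$ and angle $\theta$. The operator used there is
$$-R_1^{-2}\partial_{X_1}^2-(R_2\sin\theta)^{-2}\partial_{X_2}^2. \tag{2.1}$$
This is the Laplacian of a *rectangle* with sides $\pi R_1$ and $\pi R_2\sin\theta$. We use the standard operator $-\nabla_y^2$ instead.

More generally, let the extra space be a convex polygon or a $d$ dimensional simplex,
$$\Omega=\{y\in\mathbb R^d:\ \nu_i\cdot y<c_i\ \text{ for all } i\},$$
where the $\nu_i$ are outward unit normals. Let $M_j^2$ be its Dirichlet eigenvalues. As in [7], the four dimensional vacuum energy density of one real scalar is defined by analytic continuation,
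$$E=\frac1{32\pi^2}\,\frac{d}{dx}\sum_jM_j^{\,x}\,\Big|_{x=4}. \tag{2.2}$$

Let $B_\tau$, $0\le\tau\le1$, be a standard Brownian bridge in $\mathbb R^d$, and let $\langle\cdot\rangle$ denote the average over it. We write
$$H(v)=\max_\tau\, v\cdot B_\tau,\qquad \|B\|=\max_\tau|B_\tau|,\qquad z_+=\max(z,0).$$
The function $H$ is nonnegative, convex and homogeneous of degree one. The loop $y+sB$ stays inside $\Omega$ exactly when $y$ belongs to
$$\Omega_s=\{y:\ \nu_i\cdot y<c_i-sH(\nu_i)\ \text{ for all } i\}.$$
If $V(s)$ is the volume of $\Omega_s$, the Feynman–Kac formula reads
$$Z(t)\equiv\sum_je^{-tM_j^2}=\frac{\langle V(s)\rangle}{(2\pi s^2)^{d/2}},\qquad s=\sqrt{2t}. \tag{2.3}$$

Exactly $d$ faces meet at each vertex of $\Omega$, so the vertices move linearly under small displacements of the faces. Hence there is a $\delta>0$, depending only on $\Omega$, such that $V(s)=Q(s)$ for $s\|B\|\le\delta$, where $Q$ is a fixed polynomial of degree $d$ in the variables $sH(\nu_i)$. For larger $s$ we have $|Q-V|\le C(s\|B\|)^d$. All moments of $\|B\|$ are finite, and so
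$$\langle|Q(s)-V(s)|\rangle\le C_ks^k\qquad\text{for every }k\ge d. \tag{2.4}$$

Put $\tilde Z=(2\pi s^2)^{-d/2}\langle V-Q\rangle$. By (2.4) it is bounded, and it vanishes faster than any power as $t\to0$. The difference $Z-\tilde Z$ is a combination of the powers $t^{-j/2}$ with $0\le j\le d$. For polygons this termination of the heat expansion is well known [19].

For ${\rm Re}\,x<-d$ we have
$$\sum_jM_j^x=\frac1{\Gamma(-x/2)}\int_0^\infty t^{-x/2-1}Z(t)\,dt .$$
Splitting the integral at $t=1$ shows that its continuation to ${\rm Re}\,x>0$ is obtained by replacing $Z$ with $\tilde Z$. At $x=4$ the prefactor vanishes and has derivative $-1$. Thus $\sum_j M_j^4=0$, so that no renormalization scale appears, and
$$E=-\frac1{32\pi^2}\int_0^\infty\frac{\tilde Z(t)}{t^3}\,dt=\frac1{(2\pi)^{n/2}}\Big\langle\int_0^\infty\frac{Q(s)-V(s)}{s^{n+1}}\,ds\Big\rangle,\qquad n=d+4. \tag{2.5}$$
The exchange of the average and the integral is justified by (2.4).

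We shall need the range $W=\max B-\min B$ of a one dimensional bridge. For an interval of length $\ell$, Poisson summation in (2.3) at $s=1$ gives
$$\langle(\ell-W)_+\rangle=\ell\sum_{k\in\mathbb Z}e^{-2k^2\ell^2}-\sqrt{\pi/2}.$$
Therefore $\langle W\rangle=\sqrt{\pi/2}$ and $\langle(W-\ell)_+\rangle=2\ell\sum_{k\ge1}e^{-2k^2\ell^2}$. Integrating against $p(p-1)\ell^{p-2}$ gives the classical moments $\langle W^p\rangle=p(p-1)2^{-p/2}\Gamma(p/2)\zeta(p)$ [20]. In particular,
$$\langle W^4\rangle=\frac{\pi^4}{30},\qquad\langle W^6\rangle=\frac{\pi^6}{126}. \tag{2.6}$$
The average $\langle(\ell-W)_+\rangle$ is positive because $Z>0$, and $\langle(W-\ell)_+\rangle$ is also positive. Hence $0<\Pr(W\le\ell)<1$ for every $\ell>0$.

In two dimensions the natural unit of energy is
$$\epsilon\equiv\frac{\langle W^6\rangle}{480\pi^3}=\frac{\pi^3}{60480}\simeq5.1267\times10^{-4}. \tag{2.7}$$

## 3. Vacuum Energy and Shape of the Boundary

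### 3.1 with a parallelogram

Take sides $a\ge b$, ratio $r=b/a$, angle $0<\theta\le\pi/2$ and area $A=ab\sin\theta$. The distances between opposite sides are $h=b\sin\theta$ and $h/r$.

Let $W_1,W_2$ be the ranges of $B$ along the two normal directions. They are the ranges of two one dimensional bridges with correlation $\rho=\cos\theta$, and their joint law is symmetric. With $u=W_1/h$ and $v=rW_2/h$,
$$V(s)=A(1-su)_+(1-sv)_+,\qquad Q(s)=A(1-su)(1-sv).$$
For $u\ge v$, the integral in (2.5) is
$$A\int_{1/u}^\infty\frac{(1-su)(1-sv)}{s^7}\,ds=\frac A{60}\,(3u^5v-2u^6).$$
Let $F(u,v)$ be the symmetric function equal to $3u^5v-2u^6$ for $u\ge v$. Since $h^2=Ar\sin\theta$, we obtain
$$E=\frac{\epsilon\;g(r,\theta)}{A^2r^3\sin^3\theta},\qquad g(r,\theta)=\frac{\langle F(W_1,rW_2)\rangle}{\langle W^6\rangle}. \tag{3.1}$$
By dominated convergence $g$ is continuous up to $\theta=0$. There $W_1=W_2$, so that
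$$g(r,0)=3r-2. \tag{3.2}$$

The function $F$ has no definite sign, but its mixed derivative does. Direct integration verifies that
$$F(u,v)=-2u^6-2v^6+15\int_0^u\!dx\int_0^v\!dy\,\max(x,y)^4. \tag{3.3}$$

**Dependence on the angle.** We average (3.3), as in Hoeffding's covariance identity:
$$g=-2(1+r^6)+\frac{15}{\langle W^6\rangle}\int_0^\infty\!\!\int_0^\infty\max(x,y)^4\,\Pr(W_1>x,\ rW_2>y)\,dx\,dy. \tag{3.4}$$
The angle now enters only through a joint probability.

We use the monotone form of Royen's theorem [15], which is established in the proof of Theorem 2 of [16] and discussed in Section 3.3 of [17]:

*Let $\xi,\xi'$ be independent standard Gaussian vectors in $\mathbb R^m$, and put $\xi_\rho=\rho\xi+\sqrt{1-\rho^2}\,\xi'$. If $C_1,C_2$ are closed convex sets symmetric about the origin, then $\Pr(\xi\in C_1,\ \xi_\rho\in C_2)$ is nondecreasing in $\rho\in[0,1]$.*

A bridge sampled at the times $j/2^k$ is a linear function of a standard Gaussian vector. Its range is a seminorm $w(\xi)$, so the sets $\{w\le x\}$ are closed, convex and symmetric. The sampled range increases to $W$ as $k\to\infty$. It follows that, for $x,y>0$,
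$$\Pi(\rho)=\Pr(W_1\le x,\ W_2\le y)$$
is nondecreasing on $[0,1]$.

The increase is strict. The Hermite (Wiener chaos) expansion of the two indicator functions gives $\Pi=\sum_k\alpha_k\rho^k$ with $\sum_k|\alpha_k|\le1$, so $\Pi$ is analytic for $|\rho|<1$ and continuous at $\rho=1$. It is not constant, because
$$\Pi(1)=\min\{\Pr(W\le x),\Pr(W\le y)\}>\Pr(W\le x)\Pr(W\le y)=\Pi(0).$$
It therefore cannot be constant on any interval.

The probability $\Pr(W_1>x,W_2>y)$ differs from $\Pi$ by terms independent of $\rho$. By (3.4), **$g$ is strictly decreasing in $\theta$.**

**Small angles.** Let $W_+$ and $W_-$ be the larger and the smaller of $W_1,W_2$. By (3.2), (3.3) and the symmetry of the joint law,
$$\begin{aligned}
\langle W^6\rangle(3r-2-g)&=\tfrac12\big\langle F(W_1,rW_1)+F(W_2,rW_2)-F(W_1,rW_2)-F(W_2,rW_1)\big\rangle\\
&=\tfrac{15}2\Big\langle\iint_{[W_-,W_+]^2}r\max(x,ry)^4\,dx\,dy\Big\rangle\\
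&\le\tfrac12\big\langle5W_+^6-6W_+^5W_-+W_-^6\big\rangle\\
&\le\tfrac52\big\langle(W_1^3-W_2^3)^2\big\rangle .
\end{aligned}$$
In the third line we replaced $r$ by $1$. In the fourth we used the arithmetic-geometric mean inequality $6W_+^5W_-+4W_-^6\ge10W_+^3W_-^3$.

To bound the last average, put $f=w^3$ for the sampled range $w$. Every increment of the bridge has variance at most $1/4$, so $|\nabla w|\le1/2$ almost everywhere. Since $f$ is even, its Hermite components $f_k$ have even degree. For even $k$ we have $1-\rho^k\le\frac k2(1-\rho^2)$. Hence
$$\big\langle(f(\xi)-f(\xi_\rho))^2\big\rangle=2\sum_k(1-\rho^k)\langle f_k^2\rangle\le\sin^2\theta\sum_kk\langle f_k^2\rangle=\sin^2\theta\,\langle|\nabla f|^2\rangle\le\tfrac94\langle W^4\rangle\sin^2\theta .$$
Removing the sampling and using (2.6), we find
$$0<3r-2-g(r,\theta)\le\frac{189}{8\pi^2}\sin^2\theta<2.4\sin^2\theta. \tag{3.5}$$

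**The right angle.** For the square, Poisson summation gives
$$\tilde Z=\frac{a^2}{4\pi t}{\sum_{k,l}}'e^{-(k^2+l^2)a^2/t}-\frac a{2\sqrt{\pi t}}{\sum_k}'e^{-k^2a^2/t},$$
where the sums run over the integers and a prime omits the origin. With the standard lattice sum $\sum'(k^2+l^2)^{-3}=\pi^3\zeta(3)/8$, we get
$$A^2E_\square=\frac{12\zeta(5)-\pi^2\zeta(3)}{512\pi^2}\simeq1.1464\times10^{-4}. \tag{3.6}$$
For $a=\pi R$ this reproduces the value $1.1769\times10^{-6}/R^4$ of [7]. Monotonicity in the angle now gives
$$g(1,\theta)\ge g_0\equiv g(1,\pi/2)\simeq0.2236>0. \tag{3.7}$$

**Dependence on the ratio.** From (3.3), $\partial_v^2F=-60v^3(v-u)_+\le0$, so $g$ is concave in $r$. Since $F$ is symmetric and homogeneous of degree six, Euler's relation gives $\partial_rg=3g$ at $r=1$. Thus
$$\partial_rg\ge3g(1,\theta)>0\qquad(0<r\le1). \tag{3.8}$$
The combination $r\partial_rg-3g$ vanishes at $r=1$, and its derivative $r\partial_r^2g-2\partial_rg$ is negative. It is therefore positive for $r<1$, which means that $g/r^3$ is strictly increasing in $r$.

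By (3.5), (3.7) and (3.8), $g$ has exactly one zero $r=r_{\rm cr}(\theta)$ for each angle. This zero increases strictly with $\theta$, and
$$\tfrac23<r_{\rm cr}(\theta)<\tfrac23+0.8\sin^2\theta. \tag{3.9}$$

It remains to locate $r_*=r_{\rm cr}(\pi/2)$. The heat trace of a rectangle is the product of the heat traces of two intervals. Poisson summation and (2.5) give
$$b^4E=\frac{3\zeta(5)}{256\pi^2}-\frac{\pi^3}{30240\,r}-\frac{r^{3/2}}{16}\sum_{j,k\ge1}\Big(\frac jk\Big)^{5/2}K_{5/2}\Big(\frac{2\pi jk}r\Big), \tag{3.10}$$
where $K_{5/2}(z)=\sqrt{\pi/2z}\;e^{-z}(1+3/z+3/z^2)$.

The terms with $jk=m$ add up to at most $m^3e^{-2\pi(m-1)/r}$ times the term $j=k=1$. For $r\le0.85$, all higher terms together are thus below 1% of it. The remaining terms are:

| $r$ | first two terms of (3.10) | term $j=k=1$ |
|---|---|---|
| $0.84$ | $1.06\times10^{-5}$ | $-1.81\times10^{-5}$ |
| $0.85$ | $2.49\times10^{-5}$ | $-2.03\times10^{-5}$ |

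Hence $0.84<r_*<0.85$.

For the operator (2.1) with equal radii, the critical angle is $\arcsin r_*$, which lies between $0.99$ and $1.02$. The value $0.947243$ quoted in [7] is somewhat too small. It corresponds to $r\simeq0.812$, where the first two terms of (3.10) already have a negative sum.

We have proved the following.

**Result 1.** *The energy of a parallelogram is positive exactly when $r>r_{\rm cr}(\theta)$, where $r_{\rm cr}$ increases strictly from $2/3$ to $r_*\in(0.84,0.85)$. In particular:*

- *for $r\le2/3$ it is negative at every angle;*
- *for $2/3<r<r_*$ it changes sign at exactly one angle, and it is positive below that angle;*
- *for $r_*<r\le1$ it is positive at every angle.*

*At fixed area, $E$ increases strictly with $r$, and it decreases strictly with $\theta$ wherever it is positive. For a rhombus,*
$$\max\{g_0,\ 1-2.4\sin^2\theta\}\ \le\ \frac{A^2E\,\sin^3\theta}{\epsilon}\ <\ 1. \tag{3.11}$$

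Shear thus drives the energy of a rhombus to $+\infty$, while the operator (2.1) drives it to $-\infty$. Result 1 also shows that no parallelogram is a local minimum at fixed area, since lowering $r$ always lowers $E$.

### 3.2 with a triangle or a simplex

A further Dirichlet line along a diagonal cuts the parallelogram into two triangles. For a triangle a stable shape does exist, and the argument works in any dimension.

Let $\Omega$ be a simplex of volume $V_0$ with barycentric coordinates $\beta_0,\dots,\beta_d$, and put $q_i=-\nabla\beta_i$. The set $\Omega_s$ is given by $\beta_i>sH(q_i)$ for all $i$. It is empty or a rescaled copy of $\Omega$, and
$$V(s)=V_0(1-sY)_+^d,\qquad Q(s)=V_0(1-sY)^d,\qquad Y=\sum_{i=0}^dH(q_i).$$
Hence $Q-V=(-1)^dV_0(sY-1)_+^d$. The integral in (2.5) is a beta function, and
$$E=(-1)^d\,\frac{6\,d!}{n!\,(2\pi)^{n/2}}\;V_0\,\langle Y^n\rangle. \tag{3.12}$$
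The sign agrees with [13]. For $d=2$ this is the six dimensional version of the moment formula of [14]. The additional fact that we use is that $Y$ is a convex function of the vectors $q_i$.

From now on let $q_i$ refer to the regular simplex of volume $V_0$. Any simplex of the same volume has vectors $Tq_i$ for some matrix $T$ with $|\det T|=1$. For an arbitrary $d\times d$ matrix define
$$N(T)=\Big\langle\Big(\sum_iH(Tq_i)\Big)^n\Big\rangle .$$
This function is convex and homogeneous of degree $n$. It has two invariances:

- $N(OT)=N(T)$ for every orthogonal $O$, because the bridge is isotropic.
- $N(TU)=N(T)$ for every $U$ in the symmetry group $G$ of the regular simplex, because $U$ permutes the $q_i$.

By the polar decomposition we may take $T$ symmetric and positive. We now average over $G$, a device familiar from bounds on eigenvalue sums [21]. The average of $U^{-1}TU$ is symmetric and commutes with the irreducible group $G$. It therefore equals $({\rm tr}\,T/d)\,I$. Convexity gives $N(T)\ge N\big(({\rm tr}\,T/d)\,I\big)$, that is,
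$$\frac{E}{E_{\rm regular}}\ \ge\ \Big(\frac{{\rm tr}\,T}d\Big)^{n}\ \ge\ 1. \tag{3.13}$$
Since $\det T=1$, the second inequality is strict unless $T=I$.

To exclude other local minima, write $T=O^{-1}e^{D}O$ with $D\neq0$ diagonal and traceless. The function $x\mapsto N({\rm diag}(x)\,O)$ is convex. By the first invariance it is even in each $x_j$, so it is nondecreasing in each $x_j\ge0$. Each entry of $e^{\lambda D}$ is convex in $\lambda$, and it follows that
$$\lambda\mapsto N(T^\lambda)=N(e^{\lambda D}O)$$
is convex. By (3.13) this function has a strict minimum at $\lambda=0$, so it is strictly increasing for $\lambda>0$. Every other simplex can thus be deformed to the regular one, at fixed volume, with $|E|$ strictly decreasing all the way. The analogous convexity of the lowest eigenvalue was proved by different means in [18].

Let us make (3.13) explicit for triangles. The equilateral triangle of side $a$ has Lamé's spectrum $M^2=\frac{16\pi^2}{9a^2}(k^2+kl+l^2)$ with $k,l\ge1$. Poisson summation, as in [9], gives
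$$\tilde Z=\frac A{4\pi t}{\sum_{k,l}}'e^{-3a^2(k^2+kl+l^2)/4t}-\frac{3a}{8\sqrt{\pi t}}{\sum_k}'e^{-9a^2k^2/16t}.$$
With $\sum'(k^2+kl+l^2)^{-3}=8\pi^3\zeta(3)/(27\sqrt3)$, we get
$$A^2E_\triangle=\frac{27\zeta(5)-\pi^2\zeta(3)}{1944\pi^2}\simeq8.409\times10^{-4}. \tag{3.14}$$

A general triangle is the image of the equilateral one under $T^{-1}$, which has the same eigenvalues as $T$. Its sides therefore satisfy $\sum_i\ell_i^2=2\sqrt3\,A\,{\rm tr}\,T^2$. Using $({\rm tr}\,T)^2={\rm tr}\,T^2+2$, we arrive at the following.

**Result 2.** *Among simplices of fixed volume, the regular simplex is the only local or global minimum of the positive quantity $(-1)^dE$. Every triangle satisfies*
$$A^2E\ \ge\ \frac{27\zeta(5)-\pi^2\zeta(3)}{1944\pi^2}\left(\frac12+\frac{\ell_1^2+\ell_2^2+\ell_3^2}{8\sqrt3\,A}\right)^3, \tag{3.15}$$
*with equality for the equilateral triangle.*

Changing the number of noncompact dimensions changes only $n$ and the positive constant in (3.12). So (3.13) also holds for the planar triangles of [14], where $n=3$, and for the waveguides of [9], where $n=4$.

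### 3.3 with an arbitrary convex polygon

Let $\Omega$ be a convex polygon with sides $\ell_i$, perimeter $L$ and area $A$. Put
$$Y=\frac1{2A}\sum_i\ell_iH(\nu_i),$$
which agrees with the previous definition for a triangle.

Let $\Omega_B=\{y:\nu_i\cdot y\le H(\nu_i)\text{ for all }i\}$ be the polygon circumscribed about the bridge, and let $A_B$ be its area. If a convex polygon $C$ has its normals among the $\nu_i$, its mixed area with $\Omega_B$ is
$$\mathcal A(C,\Omega_B)=\tfrac12\sum_i\ell_i(C)H(\nu_i).$$
In particular $\mathcal A(\Omega,\Omega_B)=AY$. We use three standard properties of the mixed area. It is monotone under inclusion, it is bilinear under Minkowski addition, and it obeys Minkowski's inequality $\mathcal A(\Omega,\Omega_B)^2\ge A\,A_B$.

We always have $\Omega_s+s\Omega_B\subset\Omega$, with equality for small $s$. Bilinearity then identifies the polynomial $Q$, and Minkowski's inequality bounds it for all $s$:
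$$Q(s)=A-2AYs+A_Bs^2\le A(1-sY)^2. \tag{3.16}$$

Let $s_0$ be the value at which $\Omega_s$ disappears. For $s<s_0$ each surviving side moves inward with speed $H(\nu_i)$. The inclusion above then gives
$$-V'(s)=2\mathcal A(\Omega_s,\Omega_B)\le2AY-2sA_B=-Q'(s).$$
Hence $Q\le V$ on $[0,s_0]$, an inequality due to Matheron [22].

In particular $Q(s_0)\le0$, and $Q(1/Y)\le0$ by (3.16). Since $Q$ is convex, it is nonpositive between these two points. So $Q-V\le0$ for all $s\le1/Y$. For $s>1/Y$ we use (3.16) and $V\ge0$. Together these give $Q-V\le A(sY-1)_+^2$, and (2.5) yields
$$E\le\epsilon A\,\frac{\langle Y^6\rangle}{\langle W^6\rangle}, \tag{3.17}$$
with equality for triangles.

If $\Omega$ is centrally symmetric, opposite sides pair up, and
$$Y=\frac1{4A}\sum_i\ell_i\,[H(\nu_i)+H(-\nu_i)].$$
Each bracket is distributed as $W$. Convexity of the sixth power gives $\langle Y^6\rangle\le(L/4A)^6\langle W^6\rangle$.

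For a general polygon, $\sum_i\ell_i\nu_i=0$ allows us to replace $H(\nu_i)$ by $H(\nu_i)-\nu_i\cdot\int_0^1B_\tau\, d\tau$. Vervaat's theorem [23] states that a bridge, shifted cyclically to start at its minimum and measured from that minimum, is a standard Brownian excursion. Applied to $-\nu_i\cdot B$, it shows that each of the new variables is distributed as the area under the excursion. The sixth moment of this area is $82825/576576$ [24]. Therefore
$$\langle Y^6\rangle\le\Big(\frac L{2A}\Big)^6\,\frac{82825}{576576}.$$

Substituting these two estimates into (3.17) gives our last result.

**Result 3.** *Every convex polygon satisfies*
$$E\ \le\ \eta\,\frac{\pi^3}{60480}\,\frac{(L/4)^6}{A^5},\qquad\eta=\frac{165650}{143\,\pi^6}<1.205. \tag{3.18}$$
*For centrally symmetric polygons the bound holds with $\eta=1$, and no smaller constant is possible.*

The last claim follows from (3.11), since $(L/4)^6/A^5=1/(A^2\sin^3\theta)$ for a rhombus.

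For triangles (3.17) is an equality. Jensen's inequality, with $\langle Y\rangle=\sqrt{\pi/2}\;L/4A$, then also gives a lower bound:
$$0.507<\frac{63}{4\pi^3}\le\frac{E\,A^5}{\epsilon\,(L/4)^6}<1.205 .$$
Area and perimeter thus fix the energy of every triangle within a factor $2.4$. This is a rigorous approximate form, in six dimensions, of the behaviour observed in [9].

## 4. Comments on Size and Shape of Extra Dimensions

We now set $E=\Lambda$. For a direct comparison we keep the value used in [7],
$$\Lambda=3.956\times10^3\ {\rm eV\,cm^{-3}}=2.005\times10^8\ {\rm cm^{-4}}.$$
The relation between the four and six dimensional Planck scales involves only the area. We therefore define the mean radius $\bar R$ by $A=(\pi\bar R)^2$. The square has $\bar R=R_0\equiv2.768\times10^{-4}$ cm, while the hierarchy estimate of [1] is $\bar R\sim10^{-2}$ cm.

The operator (2.1) cannot close this gap. With $r=\sin\theta$, its energy is $\epsilon\,g(r,\pi/2)/[(\pi R)^4r^5]$. By (3.8), $g(r,\pi/2)\le g_0(3r-2)$, and $(3r-2)/r^5<1.25$. Hence $R<1.06\,R_0$ in that model.

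For the standard operator with equal radii, the condition $E=\Lambda$ reads
$$\frac{g(1,\theta)}{\sin^3\theta}=g_0\Big(\frac{\bar R}{R_0}\Big)^4. \tag{4.1}$$
By Result 1, the left side decreases continuously and strictly from $+\infty$ to $g_0$. So **$R_0$ is the smallest possible mean radius, and every $\bar R\ge R_0$ is realized at exactly one angle.**

With $x=(\epsilon/\Lambda A^2)^{1/3}$, the bound (3.11) locates this angle:
$$x\,(1-2.4x^2)^{1/3}<\sin\theta<x. \tag{4.2}$$

| $\bar R$ [cm] | shape modulus fixed by $\Lambda$ |
|---|---|
| $2.768\times10^{-4}$ | $\theta=\pi/2$ |
| $10^{-3}$ | $0.27<\sin\theta<0.30$ |
| $10^{-2}$ | $\theta\simeq0.0138$ |

In the last line the two sides of (4.2) differ by less than $0.02\%$. A single Dirichlet scalar thus gives the observed positive value at the hierarchy scale. The cell is a rhombus of side $0.267$ cm and thickness $3.69\times10^{-3}$ cm.

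A thin shape cannot be avoided. The inradius $\varrho$ of a convex polygon satisfies $\varrho L\le2A$. By Result 3, $E=\Lambda$ then requires
$$2\varrho\le(\eta\,\epsilon A/\Lambda)^{1/6}. \tag{4.3}$$
For $\bar R=10^{-2}$ cm the right side is $3.81\times10^{-3}$ cm. No convex polygon with this area and energy has an inradius more than $3.2\%$ above that of the rhombus.

Alternatively, we may let the Casimir energy select the shape at fixed area. Among triangles, Result 2 leaves only the equilateral one. Its energy is positive, and (3.14) gives
$$\bar R=(E_\triangle/E_\square)^{1/4}R_0\simeq4.56\times10^{-4}\ {\rm cm}. \tag{4.4}$$

## 5. Discussions and Conclusions

We have analysed the vacuum energy of Dirichlet extra dimensions without knowing their Kaluza–Klein masses. The critical angle at equal radii and the upper limit on the radius found in [7] both come from the modified mass operator. With the standard operator, equal radii give a positive energy at all angles. The cosmological constant and the area then determine the angle uniquely. Triangles, and simplices in even dimensions, have in addition a unique shape of least energy, and this energy is positive.

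These statements hold in the framework of [7], namely one free scalar on a fixed flat background. Analytic regularization discards the bulk, boundary and corner tensions. If such terms are present, they must be added to $E$, and the last two depend on the shape. We have not included the graviton or stabilized the area. The thin rhombus is not a stationary point of $E$, so its shape must be fixed by other physics.

Moreover, torsion balance experiments now exclude Yukawa forces of gravitational strength with ranges above $38.6\ \mu$m [25]. The solution with $\bar R=10^{-2}$ cm answers the question raised in [7], but it is not a realistic model if gravity propagates in the whole cell. Equations (4.1) and (4.3) apply equally at smaller radii.

Two mathematical questions remain open. One is whether (3.18) holds with $\eta=1$ for all convex polygons. The other is the Neumann problem for generic shapes, where (2.3) is not available.
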